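\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\sN}{\mathbb{N}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Animals}{Animals}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
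\numberwithin{equation}{section}

\title{Semiconcavity of the time constant for a supercritical Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}: Consider bond percolation on $\sZ^d$, $d\geq2$, with parameter $p>p_c(d)$. The chemical distance from $0$ to $nx$ grows like $n\mu_p(x)$, and $p\mapsto\mu_p(x)$ is known to be locally Lipschitz. We prove that, for every $x$, this map is differentiable outside a countable set, and that its derivative is continuous on the complement of this set. More precisely, the map is locally semiconcave as long as $\mu_p(x)>\|x\|_1$, and it is constant afterwards. The main step is to show that closing a typical edge of a long geodesic changes the geodesic only near that edge. We do not decide whether the exceptional set is empty.

\section{Introduction}

First passage percolation goes back to Hammersley and Welsh \cite{HW}. The edges of $\sZ^d$, $d\geq 2$, carry i.i.d.\ passage times with law $G$, and the time needed to travel from $0$ to $nx$ grows like $n\mu_G(x)$ for a deterministic function $\mu_G$, the time constant. Cox and Kesten \cite{CK,Kesten} proved that $\mu_G$ depends continuously on $G$. Garet, Marchand, Procaccia and Th\'eret \cite{GMPT} extended this result to laws that charge $+\infty$.

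We are concerned with the laws $p\delta_1+(1-p)\delta_\infty$ for $p>p_c=p_c(d)$. The travel time $D(y,z)$ is then the chemical distance, that is, the length of a shortest open path from $y$ to $z$ in a Bernoulli percolation of parameter $p$. Antal and Pisztora \cite{AP} showed that it is comparable to $\|y-z\|_1$ on the infinite cluster. Garet and Marchand \cite{GM04} showed that it is asymptotic to $\mu_p(z-y)$, where $\mu_p$ is a norm on $\sR^d$. The unit ball $\cB_{\mu_p}$ of this norm is the asymptotic shape.

The first quantitative regularity result is due to Dembin \cite{Dembin}, who obtained the modulus of continuity $|q-p|\,|\log|q-p||$ on $[p_0,1]$, for every $p_0>p_c$. Cerf and Dembin \cite{CD} removed the logarithm:
\begin{equation}\label{lip}
\forall p,q\in[p_0,1]\qquad\sup_{x\in\sS^{d-1}}|\mu_p(x)-\mu_q(x)|\leq\kappa(p_0,d)\,|q-p|\,.
\end{equation}
Can, Nakajima and Nguyen \cite{CNN} gave a shorter proof of Lipschitz continuity that covers more general weights, and Dubin and Gorski \cite{DG} treated continuum percolation. To our knowledge, \eqref{lip} is the best regularity in $p$ known so far. It implies differentiability at Lebesgue almost every $p$, but it says nothing about a given value of $p$, nor about the continuity of the derivative.

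When a constant is added to all the passage times, the time constant is concave in this constant. It is therefore differentiable outside a countable set, and exceptional points do occur \cite{SZ}. No convexity or concavity is known in the parameter $p$. Differentiability with respect to the direction was obtained recently for some planar models \cite{OpenAI,JRS}. These works concern another variable and are not used here.

We always have $\mu_p(x)\geq\|x\|_1$. The directions for which equality holds form the percolation cone, which is created by oriented percolation \cite{DL,Marchand}. We set
$$\cU=\big\{(p,x)\in(p_c,1)\times\sR^d:\mu_p(x)>\|x\|_1\big\}\,,\qquad p_x=\inf\big\{p>p_c:\mu_p(x)=\|x\|_1\big\}\,.$$
The set $\cU$ is open, and $p\mapsto\mu_p(x)$ is constant for $p>p_x$. When $x$ lies on a coordinate axis, counting paths shows that $p_x=1$. Our main result holds in every dimension $d\geq 2$.

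\begin{thm}[Regularity of the time constant]\label{main}
Let $x\in\sR^d\setminus\{0\}$.
\begin{enumerate}[(i)]
\item The map $p\mapsto\mu_p(x)$ has a right derivative $\partial^+\mu_p(x)$ and a left derivative $\partial^-\mu_p(x)$ at every $p\in(p_c,1)\setminus\{p_x\}$. For $p<p_x$ they satisfy $\partial^+\mu_p(x)\leq\partial^-\mu_p(x)<0$.
\item There is a countable set $\cN_x$ such that this map is differentiable at every point of $(p_c,1)\setminus\cN_x$, and its derivative is continuous on $(p_c,1)\setminus\cN_x$.
\end{enumerate}
Moreover, the map is semiconcave, locally uniformly in $\cU$: for every compact set $K\subset\cU$, there is a non-decreasing function $\varpi$ with $\lim_{h\to0}\varpi(h)=0$ such that, whenever $a<b<c$ and $[a,c]\times\{x\}\subset K$,
\begin{equation}\label{semi}
\frac{\mu_c(x)-\mu_b(x)}{c-b}\leq\frac{\mu_b(x)-\mu_a(x)}{b-a}+\varpi(c-a)\,.
\end{equation}
\end{thm}

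\noindent When $p$ moves by $h$, a density of order $h$ of the edges change their state. To expand $\mu_p$ to first order, we need the effects of these edges to add up. This could fail if closing one edge made the geodesic jump to a distant path of almost the same length. We prove that such jumps are rare (Theorem \ref{local}).

To do so, we look at a long geodesic from one of its vertices and define its gap, the extra length of the best path that stays far from this vertex. If the gap is finite, a comparison of local modifications shows that it has an exponential tail. This forces the chemical distance to have exponential lower tails on a scale of order one. The length of the geodesic then differs from a linear function of its displacement by a logarithmic term only. A stationary process with such small fluctuations is rigid: the total length gained in a bounded region can be read from the outside. This contradicts the fact that a geodesic can be shortened by changing finitely many edges.

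Theorem \ref{main} has the following consequence for the shapes.

\begin{cor}[Regularity of the asymptotic shapes]\label{shapes}
For all but countably many $p\in(p_c,1)$, the derivative $\partial_p\mu_p(x)$ exists for almost every $x\in\sS^{d-1}$, and
$$\frac{d}{dp}\mathrm{Vol}(\cB_{\mu_p})=-\int_{\sS^{d-1}}\frac{\partial_p\mu_p(x)}{\mu_p(x)^{d+1}}\,dx\,.$$
\end{cor}

The paper is organized as follows. Section \ref{defs} gathers the known estimates and states Theorem \ref{local}. Section \ref{cone} contains a geometric result which guarantees that geodesics can be shortened. In section \ref{modif} we construct the environment seen from a geodesic and study its modifications. In section \ref{gap} we show that the gap is infinite and prove Theorem \ref{local}. Theorem \ref{main} and Corollary \ref{shapes} are proved in section \ref{final}.

\begin{rk}
Several ideas come from earlier work. Bounding the cost of bypasses by random radii and lattice animals follows \cite{CNN}. Shortening a geodesic by a local modification goes back to van den Berg and Kesten \cite{BK}. For planar models with finite weights, Proposition \ref{nocorner} corresponds to results of Marchand \cite{Marchand} and of Auffinger and Damron \cite{AD}. Empirical measures along geodesics were studied by Bates \cite{Bates}. Lemma \ref{geom} is in the spirit of the exponential laws for competing particles of \cite{RA}. The proof of Lemma \ref{rigid} uses the principle that small variance implies rigidity, due to Kolmogorov for stationary sequences and developed in \cite{GP,BDQ}.
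\end{rk}

\section{Definitions and preliminary results}\label{defs}

We write $B_r(z)=(z+[-r,r]^d)\cap\sZ^d$ and $B_r=B_r(0)$. The law of the percolation is $\Prb_p$, its infinite cluster is $\sC$, and $\tau_z\omega$ is the configuration $\omega$ seen from $z$. For an edge $e$, the configurations $\omega^e$ and $\omega_e$ are obtained by opening and closing $e$. A path $\pi$ may repeat vertices, and $|\pi|$ is its length. The constants $c,C$ may change from line to line.

The norm $\mu_p$ has the symmetries of the lattice, and $\mu_p(x)$ is jointly continuous and non-increasing in $p$ \cite{GM04,GMPT}. By Garet and Marchand \cite{GM07}, for $p>p_c$ and $\ep>0$ there are $c,C>0$ such that
\begin{equation}\label{ld}
\forall y\in\sZ^d\qquad\Prb_p\big(D(0,y)<\infty,\ |D(0,y)-\mu_p(y)|>\ep\|y\|_1\big)\leq Ce^{-c\|y\|_1}\,.
\end{equation}
Let $\Animals_n$ be the family of connected sets of at most $n$ vertices containing $0$. If the event $A$ depends only on the edges of $B_r$, with $r\geq1$, then for all $n\geq1$
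\begin{equation}\label{animal}
\E_p\Big[\max_{\Gamma\in\Animals_n}\sum_{z\in\Gamma}\ind_A(\tau_z\omega)\Big]\leq C_d\,r^d\,\Prb_p(A)^{1/d}\,n\,.
\end{equation}
For independent indicators, this is the bound $C_d\Prb_p(A)^{1/d}n$ of Martin \cite{Martin}. The general case follows by splitting $\sZ^d$ into the $(2r+1)^d$ classes modulo $2r+1$, as in \cite{CNN}.

\subsection{Cost of the bypasses}

For an integer $\beta\geq4$, let $\cG_r(z)$ be the event that
\begin{enumerate}[(a)]
\item some vertex of $B_r(z)$ is connected to the complement of $B_{4r}(z)$;
\item any two vertices of $B_r(z)$ that are connected to the complement of $B_{2r}(z)$ are at chemical distance at most $\beta r$.
\end{enumerate}
It depends only on the edges of $B_{(\beta+1)r}(z)$. Given $p_0>p_c$, we can choose $\beta,c,C$ such that
\begin{equation}\label{good}
\forall p\geq p_0\quad\forall r\geq1\qquad\Prb_p(\cG_r(z)^c)\leq Ce^{-cr}\,.
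\end{equation}
For (a), this follows from the classical exponential bound on $\Prb_{p_0}(B_r\cap\sC=\emptyset)$, see \cite{Grimmett}. For (b), it follows from the uniform estimate on good boxes in Theorem 4.1 of \cite{Dembin}.

Let $R(z)\geq1$ be the least integer such that $\cG_r(z)$ occurs for all $r\geq R(z)$, and let $r\geq R(z)$. A vertex of $B_r(z)$ connected to the complement of $B_{2r}(z)$ is connected to the complement of $B_{4r}(z)$. By iteration, its cluster is infinite. Hence the infinite cluster $\sC$ is unique and
\begin{equation}\label{radius}
\begin{array}{l}
B_r(z)\text{ meets }\sC,\text{ any two vertices of }\sC\cap B_r(z)\text{ are at distance at most }\beta r,\\
\text{and every finite cluster that meets }B_r(z)\text{ is contained in }B_{2r}(z).
\end{array}
\end{equation}
For an edge $e$, let $z_e$ be its lexicographically smaller endpoint and let $R_e$ be the value of $R(z_e)$ in the configuration $\omega_e$. It does not depend on the state of $e$. We have
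$$R_e^3\leq1+\sum_{r\geq1}(r+1)^3\ind_{\{\omega_e\notin\cG_r(z_e)\}}\,,\qquad\Prb_p(\omega_e\notin\cG_r(z_e))\leq\frac{Ce^{-cr}}{1-p}\,.$$
So \eqref{animal} gives, uniformly for $p$ in a compact subset of $(p_c,1)$,
\begin{equation}\label{moment}
\E_p\Big[\max_{\Gamma\in\Animals_n}\sum_{e:\,z_e\in\Gamma}R_e^3\Big]\leq Cn\,.
\end{equation}

\begin{lem}\label{bypass}
Let $p\geq p_0$, $A\geq1$ and $\ep>0$. With probability tending to $1$ as $n\to\infty$, every path $\pi$ contained in $B_{An}$, with endpoints $u$ and $u'$, satisfies
$$\mu_p(u'-u)\leq\#\{\text{open steps of }\pi\}+4\beta\sum_{\text{closed steps }e\text{ of }\pi}R_e+\ep n\,.$$
\end{lem}

\begin{proof}
Let $z_1,\dots,z_l$ be the vertices $z_e$ of the successive closed steps, and let $z_0=u$, $z_{l+1}=u'$. Set $r_i=R(z_i)$ and pick $c_i\in\sC\cap B_{r_i}(z_i)$. The closed steps cut $\pi$ into open paths $\pi_0,\dots,\pi_l$, and $\pi_i$ runs from $B_1(z_i)$ to $B_1(z_{i+1})$.

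If $\pi_i\subset\sC$, then \eqref{radius} gives $D(c_i,c_{i+1})\leq|\pi_i|+\beta(r_i+r_{i+1})$. Otherwise $\pi_i\subset B_{2r_i}(z_i)$, so that $c_{i+1}\in B_{3r_i+r_{i+1}}(z_i)$ and $D(c_i,c_{i+1})\leq\beta(3r_i+r_{i+1})$. Therefore
$$D(c_0,c_{l+1})\leq\sum_{i=0}^l|\pi_i|+4\beta\sum_{i=0}^{l+1}r_i\,.$$
By \eqref{good} and \eqref{ld}, with probability tending to $1$ we have $R\leq\sqrt n$ on $B_{An}$ and $D(c,c')\geq\mu_p(c'-c)-\ep n/2$ for all $c,c'\in B_{2An}$. The lemma follows.
\end{proof}

\subsection{Geodesics and local edges}

Given $x\neq0$ and $n$, let $S=B_{n^{1/(2d)}}$ and $S'=\lfloor nx\rfloor+S$. Let $T=T(\omega)$ be the least length of an open path from $S$ to $S'$. By \eqref{ld} and \eqref{good}, $T/n\to\mu_p(x)$ in probability.

Fix an enumeration $e\mapsto i(e)$ of the edges. When $T<\infty$, \emph{the geodesic} $\gamma=\gamma(\omega)$ is the open path of length $T$ from $S$ to $S'$ that minimizes $\sum_{e\in\gamma}2^{-i(e)}$. Its part from $S$ to one of its vertices $u$ is the optimal open path from $S$ to $u$ for the same rule. This yields the following consistency property.

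\begin{itemize}
\item[(C)] If $\gamma(\omega)$ and $\gamma(\omega')$ both visit $u$, and if their parts from $S$ to $u$ are both open in $\omega$ and in $\omega'$, then these parts coincide. The same holds for the parts from $u$ to $S'$.
\end{itemize}

From now on we fix a compact set $K\subset\cU$ and we set $M=2\max_{(p,x)\in K}\mu_p(x)$.

\begin{defn}
An edge $e$ is $L$-local if $T(\omega_e)\leq Mn$ and if $\gamma(\omega_e)$ is obtained from $\gamma(\omega^e)$ by replacing a subpath that contains $e$ with a path of length at most $L$ having the same endpoints.
\end{defn}

\noindent For such an edge, $\Delta_e=T(\omega_e)-T(\omega^e)$ belongs to $[0,L]$, and both subpaths lie within distance $L$ of $e$. Neither $\Delta_e$ nor the property of being $L$-local depends on the state of $e$. An open $L$-local edge belongs to $\gamma$. We define
\begin{align*}
J_{n,L}(p,x)&=\frac1n\sum_e\E_p[\Delta_e;\,e\text{ is $L$-local}]=\frac1{pn}\E_p\Big[\sum_{e\in\gamma,\ e\text{ $L$-local}}\Delta_e\Big]\leq\frac{LM}{p}\,,\\
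\ep_L&=\sup_{(p,x)\in K}\limsup_{n\to\infty}\frac1n\E_p\big[\#\{e\in\gamma:e\text{ is not $L$-local}\};\,T\leq Mn\big]\,.
\end{align*}

\begin{thm}[Most edges of the geodesic are local]\label{local}
We have $\lim_{L\to\infty}\ep_L=0$. Moreover, there are $L_0$ and $c_0>0$ such that $\liminf_nJ_{n,L_0}(p,x)\geq c_0$ for all $(p,x)\in K$.
\end{thm}

\section{Supporting hyperplanes and the percolation cone}\label{cone}

An oriented path cannot be shortened. We must therefore exclude that a geodesic, in a direction outside the cone, is oriented on a positive fraction of its length. This will follow from the next result. For a linear form $\rho$, we write $\rho_i=\rho(\mathbf e_i)$, where $(\mathbf e_i)$ is the canonical basis.

\begin{prop}\label{nocorner}
Let $p\in(p_c,1)$ and let $\rho$ be a linear form such that $\rho\leq\mu_p$ and $\max_i|\rho_i|>1$. There is no $v\neq0$ such that $\rho(v)=\mu_p(v)=\|v\|_1$.
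\end{prop}

\begin{proof}
Suppose that $v$ exists. By symmetry we may assume that all the $\rho_i$ are non-negative and that $\rho_1>1$. The vector $(|v_i|)_i$ has the same property as $v$, so we may also assume that $v_i\geq0$ and $\|v\|_1=1$.

The height of $z$ is $\sum_iz_i$. For $N\geq3$, let $\chi$ be the path from $0$ with steps $\mathbf e_1,\mathbf e_1,-\mathbf e_2$ followed by $N-1$ steps $\mathbf e_1$. Its endpoint $y=(N+1)\mathbf e_1-\mathbf e_2$ has height $N$, and its inner vertices have heights in $[1,N-1]$. We fix $N$ such that
$$\alpha=\rho(y)-(N+2)>0\,.$$
The $j$-th slab consists of the edges between the heights $(j-1)N$ and $jN$. Let $\Lambda\geq2\max_i\rho_i$. A slab can be crossed from $z$ to $z'$ by three kinds of moves:
\begin{itemize}
\item an open path with steps in $\{\mathbf e_1,\dots,\mathbf e_d\}$, at cost $N$;
\item a jump, which is always allowed, at cost $\Lambda\|z'-z\|_1$;
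\item the path $z+\chi$ if it is open, at cost $N+2$.
\end{itemize}
The score of a move is $\rho(z'-z)$ minus its cost. Let $Y(a,b)$ be the best total score for crossing the first $a+b$ slabs from $0$, with a free endpoint, when the third move is allowed in the first $a$ slabs only. Let $f(a,b)=\E_pY(a,b)$. Below, $c$ and $C$ do not depend on $\Lambda$. Note that $-\Lambda N(a+b)\leq Y(a,b)\leq C(a+b)$.

\emph{Step 1: $\liminf_nf(0,n)/n\geq0$.} Since $\mu_p(v)=1$, with probability tending to $1$ there is a path from $0$ to height $nN$ that ends within $o(n)$ of $nNv$, has length $nN+o(n)$ and has $o(n)$ closed edges. It has $o(n)$ downward steps. Cut it at its first visits to the heights $jN$. All the pieces are moves of the first kind, except for some pieces of total length $o(n)$, which we replace with jumps. As $\rho(v)=1$, the score is $o(n)$.

\emph{Step 2: $\limsup_nf(n,0)/n\leq C/\Lambda^2$.} A jump scores at most $-\Lambda\|z'-z\|_1/2$, so the jumps of an optimal sequence have total length at most $Cn$. Replace them with shortest lattice paths and erase the loops. We get a self-avoiding path $\pi$ from $0$ with $|\pi|\leq Cn$. The total cost is at least the number of its open edges plus $\Lambda$ times the number of its closed edges. Since $\rho\leq\mu_p$, Lemma \ref{bypass} gives, with probability tending to $1$,
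$$Y(n,0)\leq\sum_{e\in\pi\text{ closed}}(4\beta R_e-\Lambda)+\ep n\leq\frac1{\Lambda^2}\sum_{e\in\pi}(4\beta R_e)^3+\ep n\,.$$
We conclude with \eqref{moment}.

\emph{Step 3: allowing the third move in one more slab.} Let $U(z)$ be the best score from $0$ to $z$ through the first $a$ slabs, with all moves allowed. For $z'$ of height $(a+1)N$, let $V(z')$ be the best score from $z'$ through the next $b$ slabs, without the third move. The fields $U$, $V$ and the slab number $a+1$ are independent. Set
$$Z=\max_z\big(U(z)+V(z+y)\big)\,,\qquad Y=Y(a,b+1)\,,$$
and let $z_*$ be a maximizer, chosen as a function of $U$ and $V$. By translation invariance, $\E_pZ=f(a,b)$. Jumping from $z_*$ to $z_*+y$ shows that $Y\geq Z-C\Lambda$. Hence
$$\Prb_p(Y\leq Z+\alpha/2)\geq\frac{\alpha/2-\big(f(a,b+1)-f(a,b)\big)}{\alpha/2+C\Lambda}\,.$$
Now open $z_*+\chi$ and close all the other edges at its inner vertices. This changes a bounded number of edges, all in the slab $a+1$. It does not increase $Y$, because no move of the first kind can then visit these vertices. Thus
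$$\Prb_p(Y\leq Z+\alpha/2,\ z_*+\chi\text{ is open})\geq c\,\Prb_p(Y\leq Z+\alpha/2)\,.$$
On the event on the left, $Y(a+1,b)\geq Z+\alpha\geq Y+\alpha/2$. We always have $Y(a+1,b)\geq Y$. So there is $c_\Lambda\geq c/\Lambda$ such that, for all $a,b\geq0$,
$$f(a+1,b)-f(a,b+1)\geq c_\Lambda\Big(\frac\alpha2-\big(f(a,b+1)-f(a,b)\big)\Big)\,.$$

Sum this inequality over $a+b<n$. Both sides telescope:
$$\sum_{s=1}^n\big(f(s,0)-f(0,s)\big)\geq c_\Lambda\Big(\frac{\alpha n^2}{4}-\sum_{a=0}^{n-1}\big(f(a,n-a)-f(a,0)\big)\Big)\,.$$
We have $f(a,n-a)\leq f(n,0)$ and $f(a,0)\geq f(0,a)$. Dividing by $n^2$ and using steps 1 and 2, we obtain $C/\Lambda^2\geq c_\Lambda(\alpha/4-C/\Lambda^2)$. This is false for large $\Lambda$.
\end{proof}

\section{Modification of a geodesic}\label{modif}

In this section and the next one, we fix a sequence $(p_k,x_k)$ in $K$ converging to $(p,x)$. We also fix integers $n_k\to\infty$ such that $T/n_k\to\mu_p(x)$ in probability, where $T$ is defined with $x_k$ and $n_k$ under $\Prb_{p_k}$.

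\subsection{The environment seen from the geodesic}

Let $\Omega_k$ be the set of pairs $(\omega,z)$ such that $T(\omega)\leq Mn_k$ and $z$ is a vertex of $\gamma(\omega)$. We call $z$ the root. The product of $\Prb_{p_k}$ and of the counting measure gives $\Omega_k$ a mass equivalent to $\mu_p(x)n_k$. Let $\nu_k$ be this measure, normalized to be a probability. It is preserved by the bijection $\theta$ that moves the root one step forward along $\gamma$, the last vertex being sent to the first one.

We pass to the limit along a non-principal ultrafilter on $\sN$, because this keeps track of the paths that are far from the root. A property holds \emph{for most $k$} if it holds on a set of the ultrafilter. Let $\Omega$ be the set of sequences $(\xi_k)$ with $\xi_k\in\Omega_k$, two sequences being identified if they agree for most $k$. For measurable sets $F_k\subset\Omega_k$, let $[F_k]$ be the set of sequences such that $\xi_k\in F_k$ for most $k$. By Loeb's theorem \cite{Loeb}, the formula
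$$\nu([F_k])=\lim\nu_k(F_k)$$
extends uniquely to a probability measure on the $\sigma$-field generated by these sets. Limits in $k$ are taken along the ultrafilter. A sequence of variables with values in $\sZ\cup\{\pm\infty\}$ thus defines such a variable on $\Omega$. The shift $\theta$ acts on $\Omega$ and preserves $\nu$. We write $\E$ for the expectation under $\nu$.

On $\Omega$, \emph{all positions are measured from the root}. The configuration seen from the root defines a configuration $\omega$ on $\sZ^d$. Only $O(\sqrt{n_k})$ vertices lie within a given distance of $S\cup S'$, so almost surely the distance from the root to $S\cup S'$ is infinite. In particular the position $\gamma_t\in\sZ^d$ of the geodesic, $t$ steps after the root, is defined for every $t\in\sZ$. We set $\zeta=(\omega,(\gamma_t)_{t\in\sZ})$.

A path starting from $S$ or ending in $S'$ is a sequence $\sigma=(\sigma_k)$ of such paths. It is open, or visits $u\in\sZ^d$, if this is true for most $k$. The \emph{excess} of an open path from $S$ to $S'$, from $S$ to $\gamma_s$, or from $\gamma_s$ to $S'$, is the limit of its length minus the length of the corresponding part of the geodesic. It belongs to $\sN\cup\{\infty\}$.

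We use repeatedly the following rule, which is immediate for $\nu_k$ and passes to the limit.

\begin{itemize}
\item[(T)] Let $\eta_0,\eta$ be two configurations on a finite set of edges $W$, and let $u\in\sZ^d$. Consider the map that changes $\eta_0$ into $\eta$ and moves the root to $u$. It is defined where $\omega=\eta_0$ on $W$ and the new geodesic visits $u$ and has length at most $Mn_k$. It is injective and multiplies $\nu$ by $\Prb_p(\eta)/\Prb_p(\eta_0)$.
\end{itemize}
Since $Mn_k-T\to\infty$ almost surely, the constraint on the length holds whenever $T$ increases by a finite amount.

\begin{lem}\label{basic}
\begin{enumerate}[(i)]
\item If $A$ depends only on the edges of $B_r$, then $\nu(\omega\in A)\leq Cr^d\,\Prb_p(A)^{1/d}$.
\item Almost surely, $\omega$ and all its finite modifications have a unique infinite cluster, $D(\gamma_s,\gamma_t)=|t-s|$ for all $s,t$, and every vertex of $\sZ^d$ visited by the geodesic is one of the $\gamma_t$.
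\item Almost surely, the velocity $v=\lim_{t\to\pm\infty}\gamma_t/t$ exists, $\mu_p(v)=1$ and $\|v\|_1<1$.
\end{enumerate}
\end{lem}

\begin{proof}
The geodesic is contained in a set of $\Animals_{2Mn_k}$, so (i) follows from \eqref{animal}. By (i), \eqref{good} and the Borel--Cantelli lemma, $R(0)$ is finite in $\omega$ and in each of its finite modifications. This gives the uniqueness. Subpaths of the geodesic are shortest paths. A vertex $u$ visited by the geodesic lies in the infinite cluster, so it is visited $D(0,u)<\infty$ steps away from the root. This proves (ii).

The velocity exists by the ergodic theorem, and $\E v=\E\gamma_1=x/\mu_p(x)$. The event that some $y$ satisfies $D(0,y)\leq t$ and $\mu_p(y)\geq(1+\ep)t$ depends only on $B_t$. By \eqref{ld} and (i), its $\nu$-probability is summable in $t$. Hence $\mu_p(v)\leq1$. Let $\rho\leq\mu_p$ be a linear form with $\rho(x)=\mu_p(x)$. Then $\rho(v)\leq\mu_p(v)\leq1$ and $\E\rho(v)=1$, so $\rho(v)=\mu_p(v)=1$. As $\rho(x)>\|x\|_1$, we have $\max_i|\rho_i|>1$, and Proposition \ref{nocorner} gives $\|v\|_1<1$.
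\end{proof}

Let $t_k$ be the time at which the geodesic reaches the root. If an open path $\sigma$ joins $S$ to $u\in\sZ^d$, then $u$ lies in the infinite cluster of $\omega$, so that
\begin{equation}\label{lower}
D(u,0)<\infty\qquad\text{and}\qquad\lim\,(|\sigma_k|-t_k)\geq-D(u,0)\,.
\end{equation}
We say that $\sigma$ is \emph{short} if this limit is finite. The same bound and definition apply to paths from $u$ to $S'$, with $T-t_k$ in place of $t_k$.

Let $\cI$ be the $\sigma$-field generated by the backward averages $\limsup_N\frac1N\sum_{s=1}^N\varphi\circ\theta^{-s}$, where $\varphi$ runs over the indicators of events depending on finitely many coordinates of $\zeta$. The velocity has an $\cI$-measurable version, which we use. We need two properties of $\cI$.
\begin{itemize}
\item[(I1)] Given $\cI$, any $\theta$-invariant random variable is independent of $\zeta$.
\item[(I2)] A map that changes finitely many edges, moves the root by a vector of $\sZ^d$, and leaves the geodesic unchanged before some $\gamma_{-t}$, leaves every $\cI$-measurable variable unchanged.
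\end{itemize}
For (I1), the ergodic theorem shows that the conditional expectation of $\varphi$ given all the $\theta$-invariant events is $\cI$-measurable. By the monotone class theorem, this extends to every bounded function of $\zeta$, which is the claim. Property (I2) holds because $\|\gamma_{-s}\|_1\to\infty$, so that the backward averages do not change.

\subsection{Construction of shortcuts}

A \emph{tunnel} $(Q,\sigma)$ consists of a box $Q$ and of a self-avoiding path $\sigma$ of length at least $2$, from $0\notin Q$ to some $z\notin Q$, whose inner vertices lie in $Q$. To \emph{dig} the tunnel is to open the edges of $\sigma$ and to close all the other edges having an endpoint in $Q$.

\begin{lem}\label{dig}
Suppose that $\gamma_b=z$ with $b>0$, that the geodesic visits $Q$ only at times in $(0,b)$, and that every open path from $S$ to $S'$ avoiding $Q$ has an excess larger than $|\sigma|-b$. Then digging $(Q,\sigma)$ replaces $(\gamma_0,\dots,\gamma_b)$ with $\sigma$ and leaves the rest of the geodesic unchanged.
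\end{lem}

\begin{proof}
The replacement gives an open path of length $T+|\sigma|-b$, which is shorter than the open paths avoiding $Q$. So the new geodesic goes through $\sigma$, and its two other parts avoid $Q$. It runs from $0$ to $z$, since otherwise its length would be at least $T+b+|\sigma|$. We conclude with (C).
\end{proof}

\begin{lem}\label{short}
Let $F$ be a $\theta$-invariant event with $\nu(F)>0$. There exist two tunnels $(Q,\sigma)$ and $(Q,\sigma')$ with the same endpoints and $|\sigma'|=|\sigma|+2$, an integer $b>|\sigma'|$, and an event $A\subset F$ with $\nu(A)>0$, such that the following holds. On $A$, the map $\Theta$ that digs $(Q,\sigma')$ replaces $(\gamma_0,\dots,\gamma_b)$ with $\sigma'$, leaves the rest of the geodesic unchanged, and multiplies $\nu$ by a positive constant.
\end{lem}

\begin{proof}
Let $s<0<s'$ be the times of the first and last visits of the geodesic to $B_r$. As $r\to\infty$, we have $s\to-\infty$ and $s'\to\infty$. Since $\|v\|_1<1$, there is $r\geq1$ such that
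$$s'-s>\|\gamma_{s'}-\gamma_s\|_1+2$$
on a subset of $F$ of positive measure. Two distinct vertices $u,u'$ of $B_r$ are joined inside $B_r$ by self-avoiding paths of lengths $\|u'-u\|_1$ and $\|u'-u\|_1+2$. We restrict to a subset of positive measure on which $s$, $s'$, the vertices $\gamma_{s-1},\dots,\gamma_{s'+1}$ and the states of the edges touching $B_r$ are constant. We then move the root to $\gamma_{s-1}$. The two paths from $\gamma_s$ to $\gamma_{s'}$, extended by one step of the geodesic at each end, give the tunnels, with $b=s'-s+2$. Lemma \ref{dig} and (T) give the last assertion.
\end{proof}

As a first application, we show that short paths coalesce with the geodesic.

\begin{lem}\label{coal}
Almost surely, every short open path from $S$ to a vertex of $\sZ^d$ visits $\gamma_{-t}$ for infinitely many $t>0$. Likewise, every short open path from a vertex of $\sZ^d$ to $S'$ visits $\gamma_t$ for infinitely many $t>0$.
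\end{lem}

\begin{proof}
We prove the first claim, the second one being symmetric. For $t>-s$, let $\phi_t(s)$ be the least excess of an open path from $S$ to $\gamma_s$ that avoids $\gamma_{-t},\dots,\gamma_{s-1}$. Let $\phi(s)$ be its increasing limit as $t\to\infty$. The sequence $(\phi(s))_{s\in\sZ}$ is stationary. By the recurrence theorem, almost surely each of its values is taken infinitely often in both directions.

Suppose that $F=\{\inf_s\phi(s)=j\}$ has positive measure for some $j<\infty$. Apply Lemma \ref{short} to $F$, and let $\kappa=b-|\sigma'|\geq1$. We work on $A$ and write $\phi'=\phi\circ\Theta$.

Let $s<0$ be such that $\phi(s)=j$. By \eqref{lower}, if $|s|$ is large enough, no open path from $S$ to $\gamma_s$ with excess at most $j$ visits $Q$. Such paths remain open after digging, so $\phi'(s)\leq j$.

Now let $s>b$. The new geodesic reaches $\gamma_s$ at time $s-\kappa$. Consider a path from $S$ to $\gamma_s$ that is open after digging and avoids the new geodesic at the times $-t,\dots,s-\kappa-1$. It avoids $Q$, so it was open before, with an excess smaller by $\kappa$. Stop it at its first visit to $\{\gamma_1,\dots,\gamma_s\}$, say at $\gamma_{s'}$. This does not increase the excess, and the stopped path avoids $\gamma_{-t},\dots,\gamma_{s'-1}$. Letting $t\to\infty$, we get
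$$\phi'(s-\kappa)\geq\kappa+\min_{1\leq s'\leq s}\phi(s')\geq j+\kappa\,.$$
So on $\Theta(A)$, which has positive measure, the sequence $\phi$ takes a value that does not recur in the future. This is a contradiction. Hence $\phi\equiv\infty$ almost surely.

Finally, let a short open path from $S$ to $u$ visit finitely many of the $\gamma_{-t}$. Extend it to $\gamma_0$ by a finite open path, using \eqref{lower}. If $s$ is the least integer such that the extended path visits $\gamma_s$, then $\phi(s)<\infty$, which is excluded.
\end{proof}

\subsection{Effect of a finite modification}

Let $g_r$ be the least excess of an open path from $S$ to $S'$ that avoids $B_r$. The \emph{gap} is the increasing limit
$$g=\lim_{r\to\infty}g_r\in\sN\cup\{\infty\}\,.$$
It is $\theta$-invariant. Let $\eta$ be a configuration on a finite set of edges and let $\omega^\eta$ be obtained by imposing $\eta$. Let $\Delta(\eta)\in\sZ\cup\{\pm\infty\}$ be the resulting change of $T$. We compare it with
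$$\Delta_{\loc}(\eta)=\lim_{t\to\infty}\big(D^{\omega^\eta}(\gamma_{-t},\gamma_t)-2t\big)\,.$$
This sequence is non-increasing for large $t$, and its limit is a function of $\zeta$ alone.

\begin{lem}\label{response}
Almost surely, for every $\eta$, we have $\Delta(\eta)=\min(\Delta_{\loc}(\eta),g)$. If $\Delta(\eta)<g$, then $\Delta(\eta)$ is finite, the new geodesic coincides with the old one before $\gamma_{-t}$ and after $\gamma_t$ for some $t$, and its gap is $g-\Delta(\eta)$.
\end{lem}

\begin{proof}
Clearly $\Delta(\eta)\leq\min(\Delta_{\loc}(\eta),g)$. Suppose that $\Delta(\eta)<g$. Take $r$ such that $g_r>\Delta(\eta)$ and $B_r$ contains the modified edges. The new geodesic must visit $B_r$. Its part before the first visit and its part after the last visit are open in $\omega$. By \eqref{lower}, $\Delta(\eta)$ is finite and both parts are short. By Lemma \ref{coal}, they visit vertices $\gamma_{-t}$ and $\gamma_{t'}$ with $t,t'$ so large that the old geodesic avoids $B_r$ before $\gamma_{-t}$ and after $\gamma_{t'}$. By (C), the two geodesics coincide there. Hence $\Delta(\eta)=\Delta_{\loc}(\eta)$. The paths that avoid large boxes are not affected by the modification, which gives the new gap.
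\end{proof}

\section{Control of the gap}\label{gap}

\begin{prop}\label{infinite}
Almost surely, $g=\infty$.
\end{prop}

\noindent The proof rests on two lemmas. For $j\in\sN$, let $w_j=\nu(g=j\mid\cI)$.

\begin{lem}\label{geom}
Almost surely, $\limsup_{j\to\infty}j^{-1}\log w_j<0$.
\end{lem}

\noindent For $m>0$, the function $a_m(y)=-m^{-1}\log\E_p\,e^{-mD(0,y)}$ is subadditive by the Harris inequality. It is even, and it lies between $\|y\|_1$ and $(1+m^{-1}\log(1/p))\|y\|_1$. So $\lambda_m(u)=\lim_{t\to\infty}a_m(\lfloor tu\rfloor)/t$ defines a norm on $\sR^d$, and $a_m\geq\lambda_m$ on $\sZ^d$. By Markov's inequality,
\begin{equation}\label{tail}
\forall y\in\sZ^d\quad\forall s\geq0\qquad\Prb_p\big(D(0,y)\leq\lambda_m(y)-s\big)\leq e^{-ms}\,.
\end{equation}

\begin{lem}\label{rigid}
For every $m>0$, almost surely $\lambda_m(v)<1$.
\end{lem}

\noindent We first deduce the proposition from the lemmas.

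\begin{proof}[Proof of Proposition \ref{infinite}]
Suppose that $\nu(g<\infty)>0$. By Lemma \ref{geom}, there are $I\in\cI$ and constants $m,C_0>0$ such that $\nu(I\cap\{g<\infty\})>0$ and
\begin{equation}\label{upper}
\forall s\geq0\qquad\nu\big(I\cap\{s\leq g<\infty\}\big)\leq C_0e^{-2ms}\,.
\end{equation}
We will produce large gaps with a higher probability, by planting a fast path next to the geodesic.

By Lemma \ref{rigid}, the support of the law of $v$ on $I\cap\{g<\infty\}$ contains a point $v_0\neq0$ such that $\lambda_m(v_0)<1-2\delta$ for some $\delta>0$. Let $\ep>0$ be small enough, depending on $v_0$, and such that
\begin{equation}\label{choice}
\big(8m+4\log(1/p)\big)\ep<m\delta\,.
\end{equation}
For a large integer $t_0$, the point $y=\lfloor t_0v_0\rfloor$ satisfies $\|y-t_0v_0\|_1\leq\ep^2t_0$ and $\E_p\,e^{-mD(0,y)}\geq e^{-m(1-2\delta)t_0}$. There is then an integer $\ell\leq(1-\delta)t_0$ such that
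$$\Prb_p(D(0,y)\leq\ell)\geq e^{-m(t_0-\ell)}\,.$$
Indeed, otherwise the expectation would be at most $(t_0+1)e^{-mt_0}+e^{-m(1-\delta)t_0}$. Note that $\|y\|_1\leq\ell$. For a large integer $N$, we set
$$t=Nt_0\,,\qquad G=N(t_0-\ell)\geq\delta t\,,\qquad U=\bigcup_{\ep N\leq i\leq(1-\ep)N}B_{t_0}(iy)\,.$$

The event $I\cap\{g<\infty\}\cap\{\|v-v_0\|_1\leq\ep^2\}$ has positive measure. On this event, almost surely for $N$ large enough, $\|\gamma_t-Ny\|_1\leq\ep t$ and the geodesic visits $U$ only at times in $(0,t)$. To see the second point, use the linear form $z\mapsto\langle z,v_0\rangle/\|v_0\|_2^2$. It takes its values in $[\ep t/2,(1-\ep/2)t]$ on $U$, it is bounded above on $\{\gamma_s:s\leq0\}$, and it is at least $(1-C\ep^2)t$ on $\{\gamma_s:s\geq t\}$. So for large $N$ there are a vertex $z$ with $\|z-Ny\|_1\leq\ep t$ and an event $A\subset I\cap\{g<\infty\}$ with $\nu(A)\geq ct^{-d}$, on which $\gamma_t=z$ and the geodesic visits $U$ only at times in $(0,t)$.

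Fix lattice paths from $0$ to $\lceil\ep N\rceil y$ and from $\lfloor(1-\ep)N\rfloor y$ to $z$, of total length at most $4\ep t$. Let $W$ consist of their edges and of the edges with both endpoints in $U$. Let $H$ be the set of configurations on $W$ in which these two paths are open and $D(iy,(i+1)y)\leq\ell$ for $\lceil\ep N\rceil\leq i<\lfloor(1-\ep)N\rfloor$. By the Harris inequality,
$$\Prb_p(H)\geq e^{-mG}p^{4\ep t}\,.$$
Impose $\eta\in H$ on the event $A$. The geodesic remains open before time $0$ and after time $t$, so $\Delta(\eta)\leq-(G-4\ep t)<0$. The new geodesic uses an edge of $W$, and we move the root to the first endpoint $u$ of an edge of $W$ that it visits. By Lemma \ref{response} and (I2), we land in
$$F=I\cap\{G-4\ep t\leq g<\infty\}\,.$$
More precisely, we land in the subset $F_{\eta,u}$ of $F$ on which the configuration on $W-u$ is the translate of $\eta$. Let $A_{\eta_0,\eta,u}$ be the part of $A$ on which $\omega=\eta_0$ on $W$ and the new root is $u$. By (T),
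$$\Prb_p(\eta)\,\nu(A_{\eta_0,\eta,u})\leq\Prb_p(\eta_0)\,\nu(F_{\eta,u})\,.$$
There are at most $Ct^d$ values of $u$, and for each of them the events $F_{\eta,u}$ are disjoint. Summing over $\eta_0$, $\eta$ and $u$, we get $\Prb_p(H)\nu(A)\leq Ct^d\nu(F)$. With \eqref{upper}, this yields
$$m\delta t\leq mG\leq\big(8m+4\log(1/p)\big)\ep t+O(\log t)\,,$$
which contradicts \eqref{choice} as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{geom}]
Let $(Q,\sigma)$ and $(Q,\sigma')$ be tunnels with the same endpoints and $|\sigma'|=|\sigma|+2$. Let $E_\sigma$ be the event that $(Q,\sigma)$ is dug in $\omega$ and that $(\gamma_0,\dots,\gamma_{|\sigma|})=\sigma$. Define $E_{\sigma'}$ likewise. Let $\eta_Q$ close all the edges touching $Q$, so that $\Delta(\eta_Q)$ is the least excess of an open path from $S$ to $S'$ avoiding $Q$.

By Lemma \ref{dig}, applied in both directions, exchanging the two tunnels is a bijection from $E_{\sigma'}\cap\{\Delta(\eta_Q)\geq1\}$ onto $E_\sigma\cap\{\Delta(\eta_Q)\geq3\}$, up to null sets. It increases $g$ by $2$, it multiplies $\nu$ by $(1-p)^2/p^2$, and it preserves the events of $\cI$ by (I2). Consider the events
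$$A_1=E_{\sigma'}\cap\{\Delta_{\loc}(\eta_Q)\geq1\}\,,\qquad A_3=E_\sigma\cap\{\Delta_{\loc}(\eta_Q)\geq3\}\,,$$
which depend on $\zeta$ alone. By Lemma \ref{response}, for $j\geq1$ the bijection maps $A_1\cap\{g=j\}$ onto $A_3\cap\{g=j+2\}$. Using (I1), we deduce that almost surely
\begin{equation}\label{rec}
\forall j\geq1\qquad\nu(A_3\mid\cI)\,w_{j+2}=\frac{(1-p)^2}{p^2}\,\nu(A_1\mid\cI)\,w_j\,.
\end{equation}

Almost surely, $\nu(A_1\mid\cI)>0$ for at least one of the countably many triples $(Q,\sigma,\sigma')$. Otherwise, we apply Lemma \ref{short} to the event $F\in\cI$ on which all these conditional probabilities vanish. The set $\Theta(A)$ has positive measure and is contained in $F\cap A_1$ for the triple given by the lemma, which is absurd.

For a triple with $\nu(A_1\mid\cI)>0$, \eqref{rec} shows that either $w_j=0$ for all $j\geq1$, or $w_{j+2}=\lambda w_j$ for all $j\geq1$, with $\lambda$ independent of $j$ and $(w_j)_{j\geq1}$ not identically zero. In the second case $\lambda<1$, because $\sum_jw_j\leq1$.
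\end{proof}

\begin{proof}[Proof of Lemma \ref{rigid}]
Suppose that $I=\{\lambda_m(v)\geq1\}\in\cI$ has positive measure. On $I$, let $\rho_v$ be the subgradient of $\lambda_m$ at $v$ of least Euclidean norm, divided by $\lambda_m(v)$. It is a linear form such that $\rho_v\leq\lambda_m$ and $\rho_v(v)=1$. We set
$$X_t=\big(t-\rho_v(\gamma_t)\big)\ind_I\,,\qquad t\in\sZ\,.$$
The increments of $X$ are stationary and bounded, and $X_t/t\to0$. Hence $\E X_t=0$.

\emph{Step 1: $\E X_t^2\leq C\log^2(t+1)$ for $t\geq1$.} If $X_t\leq-s<0$, then some $y\in B_t$ satisfies $D(0,y)\leq\min(t,\lambda_m(y)-s)$. This event depends only on $B_t$. By \eqref{tail} and Lemma \ref{basic}(i),
$$\nu(X_t\leq-s)\leq Ct^{d+1}e^{-ms/d}\,.$$
The largest drop $X_n^*=\max_{0\leq a\leq b\leq n}(X_a-X_b)$ therefore satisfies
\begin{equation}\label{drop}
\nu(X^*_n\geq s)\leq Cn^{d+3}e^{-ms/d}\,,\qquad\E|X_n|=2\E X_n^-\leq2\E X^*_n\leq C\log(n+1)\,.
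\end{equation}
For the upper tail, let $N_s$ be the number of $i\in\{0,\dots,N-1\}$ such that $X_{(i+1)t}-X_{it}\geq s$. We have $X_{Nt}\geq sN_s-(N_s+1)X^*_{Nt}$. So $N_s\leq1+2|X_{Nt}|/s$ on the event $\{X^*_{Nt}\leq s/2\}$, and
$$\nu(X_t\geq s)=\frac{\E N_s}{N}\leq\frac1N\Big(1+\frac{C\log(Nt+1)}{s}\Big)+\nu(X^*_{Nt}>s/2)\,.$$
Take $N=\lceil e^{cs}\rceil$ with $c$ small. By \eqref{drop}, the right side is at most $Ce^{-c's}$ as soon as $s\geq C\log(t+1)$. The two tail bounds prove the claim.

\emph{Step 2: a statistic that tends weakly to zero.} Let $h_N=\sum_{t=1}^N1/t$ and
$$V_N=\frac1{h_N}\sum_{t=1}^N\frac{X_t-X_{-t}}{t}\,.$$
Write the spectral representation of the increments as $X_{t+1}-X_t=\int e^{it\alpha}Z(d\alpha)$, where $\alpha\in(-\pi,\pi]$, and let $\varsigma$ be the spectral measure. Then
$$\E X_t^2=\int\frac{\sin^2(t\alpha/2)}{\sin^2(\alpha/2)}\,\varsigma(d\alpha)\,,$$
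and $\varsigma(\{0\})=0$ since $\E X_t^2=o(t^2)$. Moreover,
$$V_N=\int\psi_N\,dZ\,,\qquad\psi_N(\alpha)=\frac{2i}{h_N(e^{i\alpha}-1)}\sum_{t=1}^N\frac{\sin(t\alpha)}{t}\,.$$
The last sum is bounded by an absolute constant and by $N|\alpha|$. Hence
$$|\psi_N(\alpha)|^2\leq\frac C{h_N^2}\min(N,1/|\alpha|)^2\leq\frac C{h_N^2}\cdot\frac1N\sum_{t=1}^N\frac{\sin^2(t\alpha/2)}{\sin^2(\alpha/2)}\,.$$
By step 1, $(\psi_N)$ is bounded in $L^2(\varsigma)$. It tends to $0$ at every $\alpha\neq0$, so it tends to $0$ weakly in $L^2(\varsigma)$. Therefore $V_N\to0$ weakly in $L^2(\nu)$.

\emph{Step 3: the statistic detects a shortcut.} Apply Lemma \ref{short} to $I$, and let $\kappa=b-|\sigma'|\geq1$. By (I2), $\Theta$ preserves $v$. So on $A$ we have $X_t\circ\Theta=X_t$ for $t\leq0$, and $X_t\circ\Theta=X_{t+\kappa}-\kappa$ for $t\geq|\sigma'|$. It follows that
$$V_N\circ\Theta-V_N=-\kappa+\frac1{h_N}\sum_{t=1}^N\frac{X_{t+\kappa}-X_t}{t}+O\Big(\frac1{h_N}\Big)\,.$$
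The sequence $X_{t+\kappa}-X_t$ is bounded and its Ces\`aro means tend to $0$, hence so do its logarithmic means. By dominated convergence,
$$\E[V_N\circ\Theta;A]-\E[V_N;A]\longrightarrow-\kappa\,\nu(A)\neq0\,.$$
But $\E[V_N\circ\Theta;A]$ is a constant multiple of $\E[V_N;\Theta(A)]$. Both terms on the left tend to $0$ by step 2, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $e_0$ be the edge of the geodesic that follows the root. In any limit space as above, $\gamma_{-t}$ and $\gamma_t$ both lie in the unique infinite cluster of $\omega_{e_0}$ for $t\geq1$. So $\Delta_{\loc}$ is finite for the modification that closes $e_0$. By Proposition \ref{infinite} and Lemma \ref{response}, almost surely there is $L$ such that $e_0$ is $L$-local for most $k$. Thus, for every sequence $L_k\to\infty$,
\begin{equation}\label{limloc}
\lim\nu_k(e_0\text{ is $L_k$-local})=1\,.
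\end{equation}
Moreover, closing $e_0$ increases $T$ on the event $\Theta(A)$ given by Lemma \ref{short} with $F=\Omega$, since it blocks the tunnel. Hence
\begin{equation}\label{limpiv}
\lim\nu_k(\Delta_{e_0}\geq1,\ e_0\text{ is $L_k$-local})>0\,.
\end{equation}
If one of the two assertions of the theorem were false, we could find $L_k\to\infty$, a convergent sequence $(p_k,x_k)$ in $K$, and integers $n_k$ as large as we wish, violating \eqref{limloc} or \eqref{limpiv}. For $n_k$ large enough we have $T/n_k\to\mu_p(x)$ in probability, so the construction of section \ref{modif} applies. This is a contradiction.
\end{proof}

\section{Regularity of the time constant}\label{final}

We can now add up the effects of the edges whose state changes. In the next lemma, $C$ depends only on $K$ and $d$, and $C_L$ depends also on $L$.

\begin{lem}\label{expand}
Let $(p,x)\in K$, let $L\geq1$, and let $J$ be a limit point of $(J_{n,L}(p,x))_n$. For $h>0$, we have
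\begin{align*}
\mu_{p+h}(x)&\leq\mu_p(x)-hJ+C_Lh^2&&\text{if }(p+h,x)\in K\,,\\
\mu_{p-h}(x)&\leq\mu_p(x)+hJ+Ch\sqrt{\ep_L+C_Lh}&&\text{if }(p-h,x)\in K\,.
\end{align*}
\end{lem}

\begin{proof}
We work on the event $\{T\leq Mn\}$, whose probability tends to $1$, and we write $J_n=J_{n,L}(p,x)$. In both cases we flip the states of some edges at random. An edge is \emph{isolated} if no other flipped edge lies within distance $3L$ of it.

First open each closed edge independently with probability $h/(1-p)$. This gives a configuration $\omega^+$ of law $\Prb_{p+h}$. Each flipped $L$-local edge $e$ shortens $\gamma$ by $\Delta_e$, through a change made within distance $L$ of $e$. The changes due to isolated edges concern disjoint parts of $\gamma$. So
$$T(\omega^+)\leq T-\sum_{e\text{ flipped, isolated, $L$-local}}\Delta_e\,.$$
The expectation of the sum of $\Delta_e$ over the closed $L$-local edges is $(1-p)nJ_n$. Hence the sum above has expectation at least $hnJ_n(1-CL^dh)$. Dividing by $n$ and passing to the limit, we get the first inequality.

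Next close each open edge independently with probability $h/p$. This gives a configuration $\omega^-$ of law $\Prb_{p-h}$. An edge of $\gamma$ is \emph{bad} if it is not $L$-local or not isolated. We bypass every flipped edge $e$ of $\gamma$ that is not bad with the path used by $\gamma(\omega_e)$. These bypasses are open in $\omega^-$ and replace disjoint parts of $\gamma$. We obtain a path from $S$ to $S'$ whose closed edges in $\omega^-$ are flipped bad edges of $\gamma$. By Lemma \ref{bypass}, for every $\ep>0$, with probability tending to $1$,
\begin{equation}\label{minus}
n\mu_{p-h}(x)\leq T+\sum_{e\in\gamma\text{ flipped, $L$-local}}\Delta_e+4\beta\sum_{e\in\gamma\text{ flipped, bad}}R_e(\omega^-)+\ep n\,.
\end{equation}
The first sum has expectation $hnJ_n$. The path $\gamma$, the variable $R_e(\omega^-)$ and the event that $e$ is bad do not depend on the coin that decides the flip of $e$. By the Cauchy--Schwarz inequality, the expectation of the second sum is thus at most
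$$\frac hp\,\E\big[\#\{e\in\gamma:e\text{ is bad}\}\big]^{1/2}\,\E\Big[\sum_{e\in\gamma}R_e(\omega^-)^2\Big]^{1/2}\,,$$
where the expectations are over $\omega$ and the coins, restricted to $\{T\leq Mn\}$. The first expectation is at most $n(\ep_L+CL^dh+o(1))$. The second one is at most $Cn$, by \eqref{moment} applied to $\omega^-$. We take expectations in \eqref{minus}, divide by $n$, pass to the limit and let $\ep\to0$. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m(a,b)=(\mu_b(x)-\mu_a(x))/(b-a)$. Lemma \ref{expand} at $p=b$ gives
$$m(b,c)\leq-J+C_L(c-b)\,,\qquad m(a,b)\geq-J-C\sqrt{\ep_L+C_L(b-a)}\,.$$
So \eqref{semi} holds with
$$\varpi(h)=\inf_{L\geq1}\big(C_Lh+C\sqrt{\ep_L+C_Lh}\big)\,,$$
and $\varpi(h)\to0$ as $h\to0$ by Theorem \ref{local}.

Now fix $x$ and take $K=[p_1,p_2]\times\{x\}$, with $p_c<p_1<p_2<p_x$. We work in $(p_1,p_2)$ and write $\partial^\pm(p)$ for $\partial^\pm\mu_p(x)$. The slopes are bounded by \eqref{lip}. Since $m(a,c)$ is a convex combination of $m(a,b)$ and $m(b,c)$, \eqref{semi} implies
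$$m(b,c)-\varpi(c-a)\leq m(a,c)\leq m(a,b)+\varpi(c-a)\,.$$
The right inequality gives $\limsup_{c\downarrow a}m(a,c)\leq\liminf_{b\downarrow a}m(a,b)$, so $\partial^+$ exists. The left one shows in the same way that $\partial^-$ exists. By \eqref{semi}, $\partial^+\leq\partial^-$. We also obtain
$$\partial^-(c)-\varpi(c-a)\leq m(a,c)\leq\partial^+(a)+\varpi(c-a)\,.$$
It follows that $\limsup_{b\downarrow a}\partial^-(b)\leq\partial^+(a)$. It also follows that $\liminf_{b\downarrow a}\partial^+(b)\geq m(a,c)-\varpi(c-a)$ for every $c>a$, and we may let $c\downarrow a$. Together with the symmetric argument, this shows that
\begin{equation}\label{reg}
\lim_{b\downarrow a}\partial^\pm(b)=\partial^+(a)\,,\qquad\lim_{b\uparrow a}\partial^\pm(b)=\partial^-(a)\,.
\end{equation}
Lemma \ref{expand} with $L=L_0$ gives $\partial^+\leq-c_0$ on $(p_1,p_2)$. Hence $\partial^-\leq-c_0$ by \eqref{reg}. As the map is constant for $p>p_x$, this proves (i).

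By \eqref{reg}, for every $\ep>0$ the set $\{\partial^--\partial^+\geq\ep\}$ has no accumulation point in $(p_c,p_x)$. So the set
$$\cN_x=\{p_x\}\cup\{p\in(p_c,p_x):\partial^+(p)<\partial^-(p)\}$$
is countable. The continuity of the derivative outside $\cN_x$ also follows from \eqref{reg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shapes}]
For $j\geq1$, let $\cN_x^j$ be the set of $p\in[p_c+1/j,p_x-1/j]$ such that $\partial^-\mu_p(x)-\partial^+\mu_p(x)\geq1/j$. It is finite. So for each $\ep>0$, only finitely many $p$ are such that $\{x\in\sS^{d-1}:p\in\cN^j_x\}$ has measure at least $\ep$. Otherwise some $x$ would belong to infinitely many of these sets. The sets $\{x\in\sS^{d-1}:p_x=p\}$ are disjoint, so only countably many of them have positive measure. Hence, for all but countably many $p$, we have $p\notin\cN_x$ for almost every $x$. For such $p$, we can differentiate
$$\mathrm{Vol}(\cB_{\mu_p})=\frac1d\int_{\sS^{d-1}}\mu_p(x)^{-d}\,dx$$
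under the integral, by \eqref{lip} and dominated convergence.
\end{proof}

\begin{rk}
Lemma \ref{expand} also identifies the derivative as the mean cost of the local bypasses. For $p<p_x$ outside $\cN_x$,
$$\partial_p\mu_p(x)=-\lim_{L\to\infty}\limsup_{n\to\infty}J_{n,L}(p,x)=-\lim_{L\to\infty}\liminf_{n\to\infty}J_{n,L}(p,x)\,.$$
\end{rk}

\begin{rk}
The natural conjecture is that $p\mapsto\mu_p(x)$ is continuously differentiable on all of $(p_c,1)$, and we have not proved it. Theorem \ref{main} leaves two possible obstructions. The first is a concave corner at an exceptional $p<p_x$. It would correspond to the coexistence of two kinds of geodesics with the same time constant and different mean bypass costs. The second is the single point $p_x$, where the geodesics become oriented and Lemma \ref{short} is no longer available. Finally, the proof of Theorem \ref{local} is by compactness, so the modulus $\varpi$ is not explicit.
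\end{rk}

\end{document}
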